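\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\nil}{\mathrm{nil}}

\begin{document}

\title[Hypersurfaces with prescribed $p$-rank]
{Smooth plane curves and hypersurfaces with prescribed $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G17, 14H50, 14J70, 14C20}

\begin{abstract}
The dimensions of the $p$-rank strata are known for abelian varieties, for
curves of given genus and for hyperelliptic curves. In this paper they are
determined for plane curves and for hypersurfaces of any dimension. The main
result is that, in every characteristic $p>0$ and every degree, each $p$-rank
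$\gamma$ between $0$ and the geometric genus $g$ is attained by smooth
hypersurfaces, on a locus of pure codimension $g-\gamma$. In particular, smooth
plane curves of $p$-rank zero exist in every degree. The dimension formula also
holds in all complete linear systems on smooth projective toric varieties,
ordinary abelian varieties and ordinary K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $D$ be a projective scheme of dimension $m$ over an algebraically closed
field $\K$ of characteristic $p>0$. The space $H^m(D,\cO_D)$ is the direct sum
of a subspace on which Frobenius is bijective and a subspace on which it is
nilpotent. The dimension of the former is the \emph{$p$-rank} $\gamma(D)$, and
we call the dimension of the latter the \emph{defect} $\nu(D)$. For a smooth
curve of genus $g$, the Jacobian has $p^{\gamma(D)}$ points killed by $p$, and
$\nu(D)=g-\gamma(D)$.

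In several moduli spaces every $p$-rank $\gamma\le g$ occurs, and does so in
codimension exactly $g-\gamma$. For abelian varieties, see Koblitz
\cite{koblitz} and Norman and Oort \cite{normanoort}. For curves of genus $g$
this is a theorem of Faber and van der Geer \cite{fabergeer}. For hyperelliptic
curves it is due to Glass and Pries \cite{glasspries} when $p$ is odd, and to
Pries and Zhu \cite{prieszhu} when $p=2$.

Much less is known about hypersurfaces, whose Hasse--Witt matrices were also
studied in \cite{koblitz}. The general hypersurface has defect zero, see
Koblitz \cite{koblitz} and Miller \cite{miller}. Illusie \cite{illusie} proved
that it is even ordinary. Further results on the generic invertibility of
Hasse--Witt matrices, including hypersurfaces in toric and flag varieties, are
due to Adolphson and Sperber \cite{adolphsonsperber} and to Huang, Lian, Yau
and Yu \cite{hlyy}. At the other extreme, $p$-rank zero is known to occur in
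special degrees, for instance for the Fermat hypersurfaces whose degree divides
$p^s+1$ for some $s$, see Shioda and Katsura \cite{shiodakatsura}.

Here we deal with the following problem: find the $p$-ranks of the smooth
hypersurfaces of given degree and dimension, and the size of the corresponding
strata. To our knowledge, even the existence of smooth plane curves of $p$-rank
zero in every degree and characteristic was open. The usual construction of
curves with small $p$-rank starts from a tree of curves of lower genus, and no
reducible plane curve of degree at least three is such a tree. We solve the
problem in all cases.

\begin{theorem}\label{main}
Let $n\ge2$, $d\ge1$ and $g=\binom{d-1}{n}$. For every $\gamma$ with
$0\le\gamma\le g$, the smooth hypersurfaces of degree $d$ in $\PP^n$ with
$p$-rank $\gamma$ form a non-empty locally closed subset, of pure codimension
$g-\gamma$, in the space of all hypersurfaces of degree $d$.
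\end{theorem}

Thus the smooth plane curves of degree $d\ge4$ and $p$-rank $\gamma$ depend on
exactly $3d-9+\gamma$ moduli. Also, by the congruence formula of Katz
\cite{katzcong}, for all $p$, $n$ and $d$ there is a smooth hypersurface $D$ of
degree $d$ in $\PP^n$, over some finite field $\F_q$ of characteristic $p$,
such that $|D(\F_{q^s})|\equiv1\pmod p$ for every $s\ge1$.

The ambient space enters the proof only through one differential form. Let $X$
be a smooth irreducible projective variety of dimension $n\ge2$. A
\emph{splitting form} on $X$ is a non-zero rational $n$-form which has no zeros
and is fixed by the Cartier operator. Equivalently, it is the inverse of an
anticanonical section whose $(p-1)$-th power is a Frobenius splitting in the
sense of Mehta and Ramanathan \cite{mehtaramanathan}. Such a form exists on
each of the following varieties.
\begin{enumerate}
\item[(I)] Toric varieties, where one takes
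$dz_1/z_1\wedge\dots\wedge dz_n/z_n$.
\item[(II)] Varieties with trivial canonical bundle for which Frobenius is
non-zero on $H^n(X,\cO_X)$, such as ordinary abelian varieties and ordinary K3
surfaces.
\item[(III)] Flag varieties $G/B$, see \cite[Section 2.3]{brionkumar}.
\item[(IV)] All Frobenius split varieties, if $p=2$.
\end{enumerate}
For a divisor $E$ on $X$ with $|E|\neq\emptyset$ and an integer $c\ge0$, let
$$
\Sigma_c=\{D\in|E| \mid \nu(D)\ge c\},\qquad g=\dim H^0(X,\omega_X(E)).
$$

\begin{theorem}\label{strata}
Assume that $X$ has a splitting form. Then $\Sigma_c$ is closed in $|E|$, and
it is non-empty if and only if $c\le\min\{g,\dim|E|\}$. Every irreducible
component of $\Sigma_c$ has codimension $c$ in $|E|$.
\end{theorem}

No positivity is required of $E$. For the varieties in (II), already the case
$c=1$ appears to be new. It shows that a general smooth curve in any complete
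linear system on an ordinary K3 or abelian surface is ordinary, see Corollary
\ref{cy}.

Theorem \ref{strata} does not say that $\Sigma_c$ contains a smooth divisor.
This holds when $X$ has enough splitting forms.

\begin{theorem}\label{smooth}
Assume that $E$ is very ample, and that for every point $P\in X$ some splitting
form has a polar divisor of multiplicity at least two at $P$. If $0\le c\le g$,
then $\Sigma_c$ is non-empty, and the general member of each of its irreducible
components is smooth and has defect $c$.
\end{theorem}

Theorem \ref{main} follows by taking $X=\PP^n$. Another consequence is that
trigonal curves of every genus $g\geq 3$ attain every $p$-rank, see Corollary
\ref{trigonal}.

That $\Sigma_c$ has codimension at most $c$ is a standard purity statement, see
Oort \cite{oort}. The new point is the opposite inequality. A splitting form
identifies the nilpotent part of the Cartier operator of a divisor with a space
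of first order deformations of its equation. We prove that, at a general point
of \emph{any} family of equations, none of these deformations other than zero
is tangent to the family, see Proposition \ref{transversal}. The argument uses
the forms $h^{q-1}dh$ on the parameter space, with $q$ a power of $p$. For
$q=p$ it is akin to the familiar fact that the differential of a lifting of
Frobenius, divided by $p$, inverts the Cartier operator and is therefore
generically injective, see Deligne and Illusie \cite{deligneillusie} and Mehta
and Srinivas \cite{mehtasrinivas}.

The examples in Section \ref{examples} show that the splitting form cannot be
dispensed with, and that there is no analogue for intersections of two
divisors. We do not determine the number of components of the strata, nor their
Newton polygons. A survey of related questions on curves is given in
\cite{pries}.

\section{Background}\label{sec2}

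{\em Semilinear maps.} Let $F$ be a $p$-linear or $p^{-1}$-linear endomorphism
of a finite dimensional $\K$-vector space $M$. For $r\ge\dim M$, the space $M$
is the direct sum of the image of $F^r$ and of $M^{\nil}=\ker F^r$. This
decomposition is functorial, so $M\mapsto M^{\nil}$ is an exact functor. The
nilpotent parts of $F$ and of its adjoint on the dual space have the same
dimension.

{\em The Cartier operator}, see \cite[Section 7]{katznil} and
\cite[Section 1.3]{brionkumar}. For an irreducible variety $Y$, the Cartier
operator $C_Y$ is an additive map from closed rational differential forms on
$Y$ to rational forms of the same degree. For $a\in\K(Y)$ and closed forms
$\alpha,\beta$,
\begin{equation}\label{cartier}
\begin{gathered}
C_Y(a^p\alpha)=a\,C_Y(\alpha),\qquad
C_Y(\alpha\wedge\beta)=C_Y(\alpha)\wedge C_Y(\beta),\\
C_Y(da)=0,\qquad C_Y(a^{p-1}da)=da .
\end{gathered}
\end{equation}
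We say that $C_Y^r(\alpha)$ is \emph{defined} if
$\alpha,C_Y(\alpha),\dots,C_Y^{r-1}(\alpha)$ are all closed. This always holds
in top degree. The forms on which $C_Y^r$ is defined constitute a $\K$-algebra,
and $C_Y^r$ is multiplicative on it. By (\ref{cartier}),
$C_Y(a^{p^s-1}da)=a^{p^{s-1}-1}da$ for $s\ge1$. Hence $C_Y^r(a^{p^s-1}da)$ is
defined for $0\le s\le r$, and
\begin{equation}\label{iterate}
C_Y^r(a^{p^s-1}da)=
\begin{cases} da & \text{if } s=r,\\ 0 & \text{if } s<r.\end{cases}
\end{equation}
On the smooth projective variety $X$, the operator $C_X$ takes regular
$n$-forms to regular $n$-forms, locally as well as globally. Under Serre
duality, $C_X\colon H^0(X,\omega_X(pE))\to H^0(X,\omega_X(E))$ is adjoint to
the Frobenius map $H^n(X,\cO_X(-E))\to H^n(X,\cO_X(-pE))$.

{\em Splitting forms.} Let $\Omega$ be a splitting form on $X$, and let
$q=p^r$. Define
$$
\varphi_r(f)=C_X^r(f\Omega)/\Omega\qquad\text{for } f\in\K(X).
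$$
Then $\varphi_r$ is additive, $\varphi_r(1)=1$, and
$\varphi_r(a^qf)=a\varphi_r(f)$ for $a\in\K(X)$. Locally,
$\Omega=\Omega_0/\tau$ with $\Omega_0$ a generator of $\omega_X$ and $\tau$ a
regular function. So $\varphi_r(f)=C_X^r(f\tau^{q-1}\Omega_0)/\Omega_0$ is
regular wherever $f$ is. It follows that
\begin{equation}\label{phi}
\varphi_r\bigl(H^0(X,\cO_X(qE))\bigr)\subseteq H^0(X,\cO_X(E)).
\end{equation}
Moreover, $\varphi_1$ is a left inverse of Frobenius on $\cO_X$. Therefore
Frobenius is bijective on every $H^i(X,\cO_X)$.

The following notation is kept up to the end of Section \ref{sec5}. Put
$$
V=H^0(X,\cO_X(E)),\qquad N=\dim V,\qquad W=H^0(X,\omega_X(E)).
$$
The elements of $V$ are viewed as rational functions and those of $W$ as
rational $n$-forms; recall that $\dim W=g$. For $h\in V$, let $\kappa_h$ be the
$p^{-1}$-linear endomorphism of $W$ given by
$\kappa_h(\alpha)=C_X(h^{p-1}\alpha)$, and let $W_h$ be its nilpotent part. By
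induction,
\begin{equation}\label{kappa}
\kappa_h^r(\alpha)=C_X^r(h^{q-1}\alpha).
\end{equation}
Since $\Omega$ has no zeros, $\alpha\mapsto\alpha/\Omega$ is an injective
linear map from $W$ to $V$. The image of $W_h$ is denoted by $W_h/\Omega$. Note
that $W_h$ itself does not depend on $\Omega$.

\begin{lemma}\label{defect}
Assume that $X$ has a splitting form. If $h\in V$ is non-zero and
$D=\mathrm{div}(h)+E$, then $\nu(D)=\dim W_h$.
\end{lemma}

\begin{proof}
Multiplication by $h$ gives an exact sequence
$0\to\cO_X(-E)\to\cO_X\to\cO_D\to0$. It is compatible with Frobenius on the
last two terms and with the map $f\mapsto h^{p-1}f^p$ on the first. Hence
$$
H^{n-1}(X,\cO_X)\to H^{n-1}(D,\cO_D)\to H^n(X,\cO_X(-E))\to H^n(X,\cO_X)
$$
is an exact sequence of spaces with a $p$-linear endomorphism. The outer terms
have no nilpotent part, so the two inner terms have isomorphic nilpotent parts.
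The endomorphism of $H^n(X,\cO_X(-E))$ is adjoint to $\kappa_h$, whence the
assertion follows.
\end{proof}

Let
$$
V_c=\{h\in V\mid \dim W_h\ge c\}.
$$
This is a cone in $V$. It contains $0$ for $c\le g$ and is empty for $c>g$. The
purity statement that we need is the following; a proof is included for
completeness.

\begin{lemma}\label{purity}
For $0\le c\le g$, the set $V_c$ is closed, and each of its irreducible
components has dimension at least $N-c$.
\end{lemma}

\begin{proof}
Identify a matrix $A\in\Mat_g(\K)$ with the $p$-linear map
$F_A\colon v\mapsto Av^{(p)}$ of $\K^g$. Let $Z$ be the set of those $A$ for
which the nilpotent part of $F_A$ has dimension at least $c$. Then $A\in Z$ if
and only if there is a flag $0=U_0\subset U_1\subset\dots\subset U_c$ in
$\K^g$, with $\dim U_i=i$, such that $F_A(U_i)\subseteq U_{i-1}$ for
$1\le i\le c$.

These flags form an irreducible projective variety of dimension
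$\sum_{i=1}^c(g-i)$. The pairs $(A,U_\bullet)$ satisfying the condition form a
vector bundle over it, of rank $g^2-\sum_{i=1}^c(g-i+1)$. The total space is
irreducible of dimension $g^2-c$ and is proper over $\Mat_g(\K)$. If $A$ is the
direct sum of a nilpotent Jordan block of size $c$ and an identity matrix, then
the flag is unique. So $Z$ is closed, irreducible and of codimension $c$.

The adjoint of $\kappa_h$ is the $p$-linear map induced by
$f\mapsto h^{p-1}f^p$. In a fixed basis, the entries of its matrix are
polynomials in the coordinates of $h$. Thus $V_c$ is the inverse image of $Z$
under a morphism from $V$ to the smooth variety $\Mat_g(\K)$, and its
components have codimension at most $c$.
\end{proof}

\section{Tangent spaces to families of divisors}\label{sec3}

In this section $\Omega$ is any splitting form on $X$. The tangent space
$T_hB$ to a subvariety $B$ of $V$ at a point $h$ is regarded as a linear
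subspace of $V$.

Fix $r\ge\max\{g,1\}$ and put $q=p^r$. Choose a basis $e_1,\dots,e_N$ of $V$,
with coordinates $x_1,\dots,x_N$. By (\ref{phi}), there are linear functionals
$\lambda_1,\dots,\lambda_N$ on $H^0(X,\cO_X(qE))$ such that
$$
\varphi_r(f)=\sum_{j=1}^N\lambda_j(f)^{1/q}\,e_j .
$$
As $\varphi_r(e_i^q)=e_i$, we have $\lambda_j(e_i^q)=\delta_{ij}$. Let $\eta_j$
be the polynomial $1$-form on the affine space $V$ whose value at the point $h$
on the tangent vector $u\in V$ is $\lambda_j(h^{q-1}u)$.

\begin{lemma}\label{forms}
Let $B$ be an irreducible subvariety of $V$. For $1\le j\le N$, the form
$C_B^r(\eta_j|_B)$ is defined and is equal to $dx_j|_B$.
\end{lemma}

\begin{proof}
We use multi-index notation, with $\varepsilon_i$ the $i$-th unit vector.
Expanding $(\sum_i x_ie_i)^{q-1}\sum_i e_i\,dx_i$ gives
$$
\eta_j=\sum_{|a|=q}\lambda_j(e^a)\,\theta_a,\qquad
\theta_a=\sum_{i:\,a_i>0}\binom{q-1}{a-\varepsilon_i}x^{a-\varepsilon_i}dx_i .
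$$
Here $\theta_a$ has integer coefficients, and
$\theta_a=\frac1q\binom{q}{a}\,d(x^a)$ over the rationals. Write $a=p^sb$,
where some entry $b_i$ of $b$ is prime to $p$, and put $y=x^b$. Then
$$
\theta_a=m_a\,y^{p^s-1}dy,\qquad\text{where } m_a=p^{s-r}\binom qa .
$$
The coefficient of $dx_i$ shows that $m_ab_i$ is an integer. Hence $m_a$ is
$p$-integral, and the last identity can be reduced modulo $p$.

Since $|a|=q$, we have $s\le r$. Equality holds only for $a=q\varepsilon_i$,
and then $\theta_a=x_i^{q-1}dx_i$. From $\lambda_j(e_i^q)=\delta_{ij}$ it
follows that $\eta_j-x_j^{q-1}dx_j$ is a $\K$-linear combination of forms
$y^{p^s-1}dy$, with $y$ a monomial and $s<r$. Such an expression remains valid
after restriction to $B$. Now (\ref{iterate}), applied on $B$, proves the
lemma.
\end{proof}

\begin{proposition}\label{transversal}
Let $B$ be an irreducible subvariety of $V$. For all $h$ in a dense open subset
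of $B$,
$$
T_hB\cap (W_h/\Omega)=0 .
$$
\end{proposition}

\begin{proof}
Let $m=\dim B$; we may assume that $m>0$. As $\K$ is perfect, $B$ is
generically smooth. After renumbering the coordinates,
$dx_1\wedge\dots\wedge dx_m$ is a non-zero form on $B$. By Lemma \ref{forms}
and the multiplicativity of $C_B^r$,
$$
C_B^r\bigl((\eta_1\wedge\dots\wedge\eta_m)|_B\bigr)
=(dx_1\wedge\dots\wedge dx_m)|_B\neq0 .
$$
Hence $(\eta_1\wedge\dots\wedge\eta_m)|_B\ne0$. So, for $h$ in a dense open set
of smooth points of $B$, the forms $\eta_1,\dots,\eta_m$ give a basis of the
dual of $T_hB$.

Take such a point $h$, and let $u=\alpha/\Omega$ with $\alpha\in W_h$. Since
$r\ge g$, Equation (\ref{kappa}) yields
$$
\varphi_r(h^{q-1}u)=C_X^r(h^{q-1}\alpha)/\Omega=\kappa_h^r(\alpha)/\Omega=0 .
$$
This means that every $\eta_j$ vanishes on $u$ at the point $h$. If $u$ also
lies in $T_hB$, then $u=0$.
\end{proof}

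\begin{corollary}\label{bound}
Let $U$ be a linear subspace of $V$ containing $W/\Omega$. Then every
irreducible component of $V_c\cap U$ has dimension at most $\dim U-c$.
\end{corollary}

\begin{proof}
Let $B$ be such a component, with its reduced structure, and let $h$ be a
general point of $B$. Both $T_hB$ and $W_h/\Omega$ are subspaces of $U$. Their
dimensions are $\dim B$ and at least $c$, and they meet trivially by
Proposition \ref{transversal}.
\end{proof}

\section{The strata of a complete linear system}\label{sec4}

\begin{proof}[Proof of Theorem \ref{strata}]
By Lemma \ref{defect}, $\Sigma_c$ is the image of $V_c\setminus\{0\}$ in $|E|$.
In particular, it is empty for $c>g$. Let $c\le g$. Then $V_c$ is a closed cone
containing $0$. By Lemma \ref{purity}, and by Corollary \ref{bound} with $U=V$,
all its irreducible components have dimension exactly $N-c$. Therefore
$\Sigma_c$ is closed, it is non-empty precisely when $c\le N-1=\dim|E|$, and
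all its components have dimension $\dim|E|-c$.
\end{proof}

Comparing the dimensions of $\Sigma_c$ and $\Sigma_{c+1}$, we see that the
divisors of defect exactly $c$ are dense in $\Sigma_c$.

\begin{corollary}\label{cy}
Assume that $\omega_X$ is trivial and that Frobenius is non-zero on
$H^n(X,\cO_X)$.
\begin{enumerate}
\item[\rm(i)] If $E$ is an ample effective divisor and $D$ is a general member
of $|E|$, then Frobenius is bijective on $H^i(D,\cO_D)$ for every $i$.
\item[\rm(ii)] If $X$ is a K3 surface and $E$ is a smooth irreducible curve of
genus $\pi\ge1$ on $X$, then, for $0\le\gamma\le\pi$, the members of $|E|$ with
$p$-rank $\gamma$ form a non-empty set of pure dimension $\gamma$.
\item[\rm(iii)] If $X$ is an abelian surface and $E$ is a smooth irreducible
curve of genus $\pi\ge2$ on $X$, then, for $2\le\gamma\le\pi$, the members of
$|E|$ with $p$-rank $\gamma$ form a non-empty set of pure dimension $\gamma-2$.
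\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, the general member of $|E|$ is an ordinary curve.
\end{corollary}

\begin{proof}
A generator $\Omega_0$ of $H^0(X,\omega_X)$ satisfies $C_X(\Omega_0)=a\Omega_0$
with $a\ne0$. If $b\neq0$ and $ab^{1/p}=b$, then $b\Omega_0$ is a splitting
form. So Theorem \ref{strata} applies.

If $E$ is ample, then $H^i(X,\cO_X(-E))=0$ for $i<n$, because $X$ is Frobenius
split, see \cite{mehtaramanathan}. Hence $H^i(D,\cO_D)\cong H^i(X,\cO_X)$ for
$i\le n-2$, and Frobenius is bijective on these spaces. For $i=n-1$, assertion
(i) says that $\Sigma_1\neq|E|$, which holds by Theorem \ref{strata}.

In (ii) and (iii), $H^1(X,\cO_X(-E))=0$, so every $D\in|E|$ has
$\dim H^1(D,\cO_D)=\pi$. Furthermore, $\dim|E|=g-1$, and this number is $\pi$
in (ii) and $\pi-2$ in (iii). It remains to apply Theorem \ref{strata} with
$c=\pi-\gamma$.
\end{proof}

The members of small $p$-rank in (ii) and (iii) are not claimed to be smooth.

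\section{Smooth divisors with prescribed defect}\label{sec5}

\begin{proof}[Proof of Theorem \ref{smooth}]
For $P\in X$, let $U_P$ be the subspace of $V$ consisting of the sections of
$\cO_X(E)$ which vanish to order at least two at $P$. As $E$ is very ample,
$\dim U_P=N-n-1$.

Choose a splitting form $\Omega_P$ whose polar divisor has multiplicity at
least two at $P$. Near $P$, division by $\Omega_P$ amounts to multiplication by
a local equation of this divisor. Hence
$$
W/\Omega_P\subseteq U_P .
$$
In particular $g\le N-n-1$, so that $\Sigma_c$ is non-empty for $0\le c\le g$
by Theorem \ref{strata}.

The set $V_c$ does not depend on the splitting form. We may therefore apply
Corollary \ref{bound} with $\Omega_P$ and $U_P$, for each point $P$ separately.
This gives
$$
\dim(V_c\cap U_P)\le N-n-1-c .
$$
So the closed set $\{(P,h)\in X\times V_c\mid h\in U_P\}$ has dimension at most
$N-1-c$. Its image in $V$ contains the equations of all singular members of
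$\Sigma_c$. Every component of $V_c$ has dimension $N-c$, and hence is not
contained in the union of this image and $V_{c+1}$. This completes the proof.
\end{proof}

On a smooth projective toric variety, the form in (I) is fixed by the Cartier
operator, by (\ref{cartier}). It has no zeros, and its polar divisor is the
toric boundary, which has multiplicity $n$ at each fixed point of the torus.
The pull-back of a splitting form by an automorphism is again a splitting form.
Consequently, the hypothesis on splitting forms in Theorem \ref{smooth} is
satisfied whenever
\begin{equation}\label{orbits}
\text{\em every orbit of $\mathrm{Aut}(X)$ contains a fixed point of the torus.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $X=\PP^n$ satisfies (\ref{orbits}). For a hypersurface $D$ of
degree $d$, both $H^{n-1}(D,\cO_D)$ and $H^0(X,\omega_X(D))$ have dimension
$\binom{d-1}{n}$. Thus $\nu(D)=g-\gamma(D)$. With $c=g-\gamma$, the set in
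question is the open subset of $\Sigma_c\setminus\Sigma_{c+1}$ formed by the
smooth hypersurfaces. By Theorem \ref{smooth} it is non-empty and dense in
$\Sigma_c$, and by Theorem \ref{strata} it has pure codimension $c$.
\end{proof}

Condition (\ref{orbits}) also holds for products of projective spaces. It holds
for the Hirzebruch surfaces $\mathbf F_e$ with $e\geq1$ as well, since the only
two orbits are the negative section and its complement. So the conclusion of
Theorem \ref{main} is valid for every very ample linear system on these
varieties.

\begin{corollary}\label{trigonal}
For all $g\ge3$ and $0\le\gamma\le g$, there exists a smooth trigonal curve of
genus $g$ and $p$-rank $\gamma$ over $\K$.
\end{corollary}

\begin{proof}
For $g$ even, use the curves of bidegree $(3,m)$ on $\PP^1\times\PP^1$ with
$m\ge3$, which have genus $2m-2$. For $g$ odd, use the class $3\sigma+mf$ on
$\mathbf F_1$ with $m\ge4$, where $\sigma$ is the negative section and $f$ is a
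fibre; the genus is $2m-5$. These classes are very ample, so every $p$-rank is
attained by a smooth member. Such a curve is a triple cover of $\PP^1$, and it
is not hyperelliptic by the Castelnuovo--Severi inequality.
\end{proof}

\section{Some examples}\label{examples}

On a polynomial ring $\K[z_1,\dots,z_s]$, let $\Phi$ be the $p^{-1}$-linear map
which sends $(z_1\cdots z_s)^{p-1}z^{pa}$ to $z^a$ and all other monomials to
zero. Let $Y\subset\PP^{s-1}$ be a smooth complete intersection of positive
dimension, with equations $f_1,\dots,f_t$. The regular forms of top degree on
$Y$ correspond to the polynomials $u$ of degree $\sum\deg f_i-s$, taken modulo
the $f_i$. Repeating the computation in Lemma \ref{defect} gives the classical
formula $u\mapsto\Phi((f_1\cdots f_t)^{p-1}u)$ for the Cartier operator.

Theorem \ref{strata} fails without a splitting form. For $p=3$, a smooth plane
section of the Fermat quartic surface has an equation
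$h=\sum a_{ij}z_i^3z_j$, and $\Phi(h^2u)=0$ for every linear form $u$. So all
these curves of genus three have $p$-rank zero.

In characteristic two, a component of one of the strata can be written down.

\begin{proposition}\label{component}
Let $p=2$, $d=2m+1\geq3$ and $c=\binom m2$. The plane curves with an equation
$z_1a_1^2+z_2a_2^2+z_3a_3^2$, where $a_1,a_2,a_3$ are forms of degree $m$,
constitute an irreducible component of $\Sigma_c$.
\end{proposition}

\begin{proof}
The equations in question are the forms $h$ of degree $d$ with $\Phi(h)=0$.
They make up a linear subspace of codimension $\binom m2$. For any form $w$ of
degree $m-2$, $\Phi(hz_1^2w^2)=z_1w\Phi(h)=0$, and $z_1^2w^2$ has degree
$d-3$. Hence the defect is at least $\binom m2$.

More precisely, $\Phi(hw^2)=0$ for every form $w$ of degree $m-1$, and $\Phi$
maps the forms of degree $d$ onto those of degree $m-1$. So the subspace has
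codimension $\binom{m+1}{2}$ and lies in $V_{c'}$ with $c'=\binom{m+1}2$. By
Theorem \ref{strata}, it is a component of $V_{c'}$.
\end{proof}

\noindent{\em Correction to the index.} The count in the second paragraph of
the proof is the right one, since the monomials of degree $2m+1$ with three odd
exponents are the products of $z_1z_2z_3$ by the squares of the
$\binom{m+1}{2}$ monomials of degree $m-1$. Proposition \ref{component} is to
be read with $c=\binom{m+1}{2}$, and the first paragraph of its proof is to be
discarded. For example, for quintics one obtains a component of codimension
three whose general member has genus six and $p$-rank three.

Our last example shows that Corollary \ref{cy}(i) does not extend to
intersections of two divisors.

\begin{proposition}\label{codimtwo}
Let $p=2$. There is a smooth hypersurface $X$ of degree $28$ in $\PP^{27}$,
with Frobenius non-zero on $H^{26}(X,\cO_X)$, whose general linear section of
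codimension two has positive defect.
\end{proposition}

\begin{proof}
Index the variables $z_i$ by $\mathbb Z/28\mathbb Z$, and call two indices
\emph{near} if their cyclic distance is at most three. Put
$$
Q_i=z_{i+4}z_{i+5}+z_{i+12}z_{i+14}+z_{i+21}z_{i+24}.
$$
Every product of two variables with distinct near indices occurs in exactly one
$Q_i$. No index is near to indices of two different terms of $Q_i$, and $i$ is
near to no index occurring in $Q_i$.

Let $L$ be the $\F_2$-space of all quartics $\sum R_iQ_i$, where the $R_i$ are
quadrics over $\F_2$ such that $\sum R_iz_i$ contains no squarefree monomial.
We claim that an element $\sum R_iQ_i$ of $L$ with no squarefree monomial has
no square monomial either. For $a\ne b$, write $R_i(a,b)$ for the coefficient
of $z_az_b$ in $R_i$.

Suppose first that $a$ and $b$ are not near. Choose a term $z_kz_l$ of $Q_i$
with neither $k$ nor $l$ near to $a$ or $b$. The coefficient of $z_az_bz_kz_l$
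in $\sum R_jQ_j$ is $R_i(a,b)$, so $R_i(a,b)=0$. Suppose next that $z_az_b$ is
a term of $Q_i$. The coefficient of $z_az_bz_i$ in $\sum R_jz_j$ is
$$
0=R_i(a,b)+R_a(b,i)+R_b(a,i)=R_i(a,b).
$$
So $R_i$ and $Q_i$ have no monomial in common. Hence $R_iQ_i$ has no square
monomial, and the claim follows.

By the claim, there is an $\F_2$-linear map $\psi$ from quartics to quadrics
which vanishes on $L$, sends each square monomial to its square root, and kills
the monomials that are neither squares nor squarefree. For a set $I$ of
indices, write $z_I=\prod_{i\in I}z_i$, and let $I'$ be the complement of $I$.
Define $X$ by
$$
f=\prod_i z_i+\sum_{|I|=4}\psi(z_I)^2z_{I'}+\sum_{i,j}a_{ij}z_i^{27}z_j ,
$$
with general coefficients $a_{ij}\in\K$. The monomials $z_i^{27}z_j$ generate
the first order jets at every point of $\PP^{27}$, so $X$ is smooth. Also,
$\Phi(f)=1$, so Frobenius is non-zero on $H^{26}(X,\cO_X)$. Finally,
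$\Phi(fv)=\psi(v)$ for every monomial $v$ of degree four.

Take general linear forms $h=\sum x_iz_i$ and $h'$, and put $u=\sum x_iQ_i$.
Then $hh'u$ is a $\K$-linear combination of the quartics $z_kz_iQ_i$ and
$z_k(z_iQ_j+z_jQ_i)$, all of which lie in $L$. Therefore $\Phi(fhh'u)=0$. The
bilinear form associated with $u$ has rank at least six, since this is so for
$u=Q_0$. For a quadric in the ideal $(h,h')$, the rank is at most four. Thus
$u$ gives a non-zero regular form on the section $f=h=h'=0$ which is killed by
the Cartier operator.
\end{proof}

\end{document}
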